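\documentclass{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}

\title[Elementary Spectral Asymptotics for Kinetic Brownian Motion]{An Elementary Proof of the Spectral Asymptotics for Kinetic Brownian Motion on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolb, Weich and Wolf showed that each Laplace eigenvalue of a compact orientable hyperbolic surface is the large noise limit of an analytic family of eigenvalues of the generator of kinetic Brownian motion. We prove their theorem, on a larger range of parameters and with a smaller error, by writing down the eigenfunctions. The proof uses only a three-term recurrence and the contraction principle. The same eigenfunctions also yield their estimate for the convergence to equilibrium.
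\end{abstract}

\maketitle

\section{Introduction}

A particle that travels with unit speed on a compact Riemannian manifold $\M$ while its direction diffuses performs a kinetic Brownian motion. Its state space is the sphere bundle $S\M$. Let $X$ be the geodesic vector field, and let $\Delta_\bbS$ and $\Delta_\M$ be the non-negative Laplacians of the fibers and of the base. On a surface, and after a rescaling of time, the transition semigroup of the process is $e^{-tP_\g}$, where
\[
P_\g=-\g X+\tfrac12\g^2\Delta_\bbS
\]
and $\g>0$ measures the noise.

For small noise and negative curvature, Drouot \cite{Dro17} related the spectrum of $\g^{-1}P_\g$ to the Pollicott--Ruelle resonances. For large noise, Li \cite{Li16} and Angst--Bailleul--Tardif \cite{ABT15} showed that the position of the particle converges in law to a Brownian motion on $\M$. The main theorem of Kolb--Weich--Wolf \cite[Thm.~1]{KWW19} is a spectral counterpart of this limit for hyperbolic surfaces. We give a short proof of it in the following sharper form.

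\begin{theorem}\label{thm:main}
Let $\M$ be a compact orientable surface of constant curvature $-1$ and let $\eta$ be an eigenvalue of $\Delta_\M$ of multiplicity $n$. There is an analytic function $\lambda_\eta\colon\,]\sqrt{9\eta+2},\infty[\,\to\R$ such that, for every $\g$ in this interval, $P_\g$ has at least $n$ linearly independent eigenfunctions in $L^2(S\M)$ with eigenvalue $\lambda_\eta(\g)$, and
\begin{equation}\label{eq:new}
|\lambda_\eta(\g)-\eta|\le\frac{\eta(9\eta+2)}{\g^2}.
\end{equation}
In particular, $\lambda_\eta(\g)\to\eta$ as $\g\to\infty$, and for all $\g>2\sqrt{4\eta+6}$
\begin{equation}\label{eq:old}
|\lambda_\eta(\g)-\eta|\le\frac{8\eta+12}{\g\big((4\eta+6)^{-1/2}-2\g^{-1}\big)}.
\end{equation}
\end{theorem}

The original statement provides a complex-valued function on $]2\sqrt{4\eta+6},\infty[$ that satisfies \eqref{eq:old}.

Exponential convergence of the process to equilibrium was proved by Baudoin--Tardif \cite{BT18}, and \cite[Thm.~2]{KWW19} gives a spectral expansion of the semigroup. That expansion was derived from the resolvent estimates behind \eqref{eq:old}. Our proof produces no such estimates, but the eigenfunctions can take their place.

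\begin{theorem}\label{thm:equilibrium}
Let $\M$ be as above, $C,\varepsilon>0$ and $\g>2\sqrt{9C\varepsilon^{-1}+2}$. If $F\in H^2(S\M)$ and $\|F\|_{H^2}\le C$, then for all $t>0$
\[
\bigg\|e^{-tP_\g}F-\sum_{\substack{\eta\in\sigma(\Delta_\M)\\ \eta\le C\varepsilon^{-1}}}e^{-t\lambda_\eta(\g)}\Pi_\eta F\bigg\|_{L^2}\le\varepsilon+\sqrt5\,e^{-3\g^2t/8}\|F\|_{L^2}.
\]
Here $\Pi_\eta$ is the spectral projector for $\lambda_\eta(\g)$ within the $\eta$-eigenspace of the Casimir operator, and $\|\Pi_\eta\|<2$. (Section~\ref{sec:equilibrium} recalls this operator and the Sobolev norm.)
\end{theorem}

This contains \cite[Thm.~2]{KWW19}. Indeed, our condition on $\g$ is weaker, and $\sqrt5\,e^{-3\g^2t/8}$ is smaller than the factor $\frac{8}{\g^2t}e^{-\g^2t/4}$ found there because $\sqrt5\,se^{-s}<1$ for $s>0$.

The proof of \eqref{eq:old} in \cite{KWW19} decomposes $L^2(S\M)$ into irreducible representations of $PSL_2(\R)$. In each of them it determines the domain of $P_\g$, bounds $X$ relative to $\Delta_\bbS$, estimates the resolvent and applies Kato's perturbation theory. In \cite{KWW22} the same authors replace the representations by eigenspaces of the Casimir operator and treat all constant curvatures, without an explicit range or error bound. Ren--Tao use a Grushin problem instead of perturbation theory, first on the Casimir eigenspaces of a locally symmetric space \cite{RT22a} and then on any closed manifold \cite{RT22b}, in analogy with the work of Bismut--Lebeau \cite{BL08} on the hypoelliptic Laplacian. Their theorems give the convergence of the whole spectrum in bounded sets, which we do not address, but not the explicit range and constants of \eqref{eq:old}. All these arguments rely on elliptic or hypoelliptic estimates on $S\M$ and on inverting unbounded operators. The proof of Theorem~\ref{thm:main} below needs neither, and it does not use the Casimir operator or a decomposition of $L^2(S\M)$.

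Here is an outline. A Laplace eigenfunction $f$ generates an orthogonal sequence $f=f_0,f_1,f_2,\dots$ on which $\Delta_\bbS$ is diagonal and $X$ is tridiagonal. The eigenvalue equation for $\sum c_kf_k$ is thus a three-term recurrence. Its coefficients are unbounded, which reflects that $X$ is not a bounded perturbation. We therefore take as unknowns the rescaled ratios $w_k=\g k^2c_k/c_{k-1}$. The first line of the recurrence then says that the eigenvalue is $\eta w_1$, and the other lines become
\[
w=\one+\g^{-2}\,w\cdot Bw
\]
with an explicit \emph{bounded} operator $B$ on $\ell^\infty$. One application of the contraction principle gives existence, analyticity and the error bound together.

The ingredients have a long history. The raising and lowering operators that produce the $f_k$ are those of $\mathfrak{sl}_2$-theory and of Guillemin--Kazhdan \cite{GK80}, and Lemma~\ref{lem:ladder} is a form of the standard identities used in \cite{KWW19} and \cite[\S2.2]{KWW22}. Passing to ratios is the classical continued fraction method for Mathieu's equation \cite[Ch.~28]{DLMF}. In flat space it has been applied to Fokker--Planck equations \cite{Ris89} and to the wormlike chain \cite{SW04}, which is the same process under another name. What we add is the observation that the eigenvalue and all the ratios can be found from a single contraction, whose constants are good enough for the full theorem.

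Section~\ref{sec:preliminaries} constructs the sequence $(f_k)$ and Section~\ref{sec:eigenfunctions} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:equilibrium} and the appendix are needed only for Theorem~\ref{thm:equilibrium}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Kinetic Brownian Motion}

Orient $\M$ and let $V$ be the vector field on $S\M$ that rotates the fibers with unit speed, so that $\Delta_\bbS=-V^2$. Norms and inner products are those of $L^2(S\M)$ for the Liouville measure, and functions on $\M$ are regarded as functions on $S\M$. The flows of $X$ and $V$ preserve this measure, so both vector fields are skew-symmetric on $C^\infty(S\M)$. As in \cite{KWW19}, the operator $P_\g$ acts in the sense of distributions and has the domain $\{u\in L^2\mid P_\g u\in L^2\}$. It is therefore closed. We use the same definition for $\g<0$.

\subsection{Hyperbolic Surfaces}

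Locally $\M$ is the upper half plane with the metric $y^{-2}(dx^2+dy^2)$. Write unit vectors as $y(\cos\theta\,\partial_x+\sin\theta\,\partial_y)$. Then $V=\partial_\theta$, and the geodesic equations are $\dot x=y\cos\theta$, $\dot y=y\sin\theta$, $\dot\theta=-\cos\theta$. Thus
\[
X=\cos\theta\,A+\sin\theta\,D,\qquad\text{where}\quad A=y\partial_x-\partial_\theta,\quad D=y\partial_y .
\]
The globally defined vector fields
\[
Y_\pm=X\mp i[V,X]=e^{\pm i\theta}(A\mp iD)
\]
satisfy $Y_++Y_-=2X$. Since $[D,A]=A+V$, we have
\[
Y_\mp Y_\pm=(A\pm iD\mp i)(A\mp iD)=A^2+y^2\partial_y^2\pm iV.
\]
Hence, for $f\in C^\infty(\M)$,
\begin{equation}\label{eq:relations}
VY_\pm=Y_\pm(V\pm i),\qquad Y_\mp Y_\pm=Y_\pm Y_\mp\pm2iV,\qquad Y_\mp Y_\pm f=-\Delta_\M f.
\end{equation}

Fix $\eta\in\sigma(\Delta_\M)$ and let $E_\eta=\ker(\Delta_\M-\eta)\subseteq C^\infty(\M)$. For $f\in E_\eta$ put
\[
f_{-1}=0,\qquad f_0=f,\qquad f_k=Y_+^kf+Y_-^kf\quad(k\ge1),
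\]
and let $b_0=0$, $b_1=2\eta$ and $b_k=\eta+k(k-1)$ for $k\ge2$.

\begin{lemma}\label{lem:ladder}
The functions $f_k$ are pairwise orthogonal, and for $k\ge0$
\[
\Delta_\bbS f_k=k^2f_k,\qquad 2Xf_k=f_{k+1}-b_kf_{k-1},\qquad \|f_{k+1}\|^2=b_{k+1}\|f_k\|^2 .
\]
\end{lemma}

\begin{proof}
The first relation in \eqref{eq:relations} gives $VY_\pm^kf=\pm ikY_\pm^kf$. This proves the first formula and the orthogonality. Next,
\[
Y_\mp Y_\pm^kf=-\big(\eta+k(k-1)\big)Y_\pm^{k-1}f\qquad(k\ge1).
\]
The case $k=1$ is the third relation in \eqref{eq:relations}, and the second relation gives the induction step $Y_\mp Y_\pm^{k+1}f=(Y_\pm Y_\mp-2k)Y_\pm^kf$. Applying $Y_++Y_-$ to $f_k$ now yields the second formula. For $k=1$ both signs contribute $-\eta f$, which accounts for the value of $b_1$. Finally,
\[
\|f_{k+1}\|^2=\langle 2Xf_k,f_{k+1}\rangle=-\langle f_k,2Xf_{k+1}\rangle=b_{k+1}\|f_k\|^2.\qedhere
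\]
\end{proof}

\section{Eigenfunctions of the Kinetic Brownian Motion}\label{sec:eigenfunctions}

Let $\ell^\infty$ be the space of bounded complex sequences $w=(w_k)_{k\ge1}$, with the entrywise product and its unit $\one=(1,1,\dots)$. Put $L=9\eta+2$ and define
\[
(Bw)_k=\frac{2\eta}{k^2}\,w_1-\frac{\eta+k(k+1)}{k^2(k+1)^2}\,w_{k+1}.
\]
Both fractions are largest at $k=1$, so the norm of $B$ on $\ell^\infty$ is at most $2\eta+\frac{\eta+2}4=\frac L4$.

\begin{lemma}\label{lem:fixed}
For $z\in\C$ with $|z|<1/L$ the equation $w=\one+z\,w\cdot Bw$ has a solution $w(z)\in\ell^\infty$ with $\|w(z)-\one\|_\infty\le L|z|$, whose entries are holomorphic in $z$ and real for real $z$.
\end{lemma}

\begin{proof}
Let $\Phi_z(w)=\one+z\,w\cdot Bw$. For $v,w$ in the closed ball of radius $2$ about $0$ we have
\begin{align*}
\|\Phi_z(w)-\one\|_\infty&\le L|z|<1,\\
\|\Phi_z(v)-\Phi_z(w)\|_\infty&=|z|\,\|(v-w)\cdot Bv+w\cdot B(v-w)\|_\infty\le L|z|\,\|v-w\|_\infty .
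\end{align*}
So $\Phi_z$ is a contraction of this ball, and its fixed point $w(z)$ satisfies the stated bound. The entries of the iterates $\Phi_z^m(\one)$ are polynomials in $z$ with real coefficients. They converge to the entries of $w(z)$ locally uniformly, because $\|\Phi_z^m(\one)-w(z)\|_\infty\le(L|z|)^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\g$ be real with $\g^2>L$, let $w=w(\g^{-2})$, and set
\[
\lambda=\lambda_\eta(\g)=\eta w_1,\qquad c_{-1}=0,\qquad c_0=1,\qquad c_k=\frac{w_k}{\g k^2}\,c_{k-1}\quad(k\ge1).
\]
By Lemma~\ref{lem:fixed} the function $\lambda_\eta$ is real-valued and analytic, and it satisfies \eqref{eq:new}. We claim that
\[
U_\g f=\sum_{k\ge0}c_kf_k
\]
defines an injective linear map $U_\g\colon E_\eta\to\ker(P_\g-\lambda)$.

Since $|w_k|\le2$ and $4b_k\le Lk^4$, Lemma~\ref{lem:ladder} gives
\begin{equation}\label{eq:decay}
\|c_kf_k\|^2=\|f\|^2\prod_{j=1}^k\frac{w_j^2b_j}{\g^2j^4}\le\Big(\frac L{\g^2}\Big)^k\|f\|^2 .
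\end{equation}
So the series converges in $L^2$. Its terms are orthogonal, whence $\|U_\g f\|\ge\|f\|$ and $U_\g$ is injective.

The coefficients satisfy the recurrence
\begin{equation}\label{eq:recurrence}
(\g^2k^2-2\lambda)c_k-\g c_{k-1}+\g b_{k+1}c_{k+1}=0\qquad(k\ge0).
\end{equation}
Indeed, the left side equals $-2\lambda+2\eta w_1$ for $k=0$, and $\g c_{k-1}\big(w_k-1-\g^{-2}w_k(Bw)_k\big)$ for $k\ge1$. On the other hand, Lemma~\ref{lem:ladder} says that
\[
2(P_\g-\lambda)f_k=(\g^2k^2-2\lambda)f_k-\g f_{k+1}+\g b_kf_{k-1}.
\]
For the smooth partial sums $u_N=\sum_{k=0}^Nc_kf_k$, the recurrence \eqref{eq:recurrence} therefore leaves only two terms:
\begin{equation}\label{eq:boundary}
2(P_\g-\lambda)u_N=-\g\,(c_Nf_{N+1}+b_{N+1}c_{N+1}f_N).
\end{equation}
The right side has squared norm $\g^2b_{N+1}\big(\|c_Nf_N\|^2+\|c_{N+1}f_{N+1}\|^2\big)$, which tends to $0$ by \eqref{eq:decay}. As $P_\g$ is closed, $U_\g f\in\ker(P_\g-\lambda)$. This proves the claim, and so $\dim\ker(P_\g-\lambda)\ge n$.

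To deduce \eqref{eq:old}, put $R=4\eta+6$ and note that $L<4R$ and $\eta L\le R^2$. For $\g>2\sqrt R$ the bound \eqref{eq:new} thus applies, and
\[
\frac{\eta L}{\g^2}\le\frac{R^2}{\g^2}\le\frac{R^{3/2}}{2\g}\le\frac{2R}{\g R^{-1/2}-2}.\qedhere
\]
\end{proof}

\begin{remark}
From $w(z)=\one+zB\one+\mc O(z^2)$ we read off
\[
\lambda_\eta(\g)=\eta+\frac{\eta(7\eta-2)}{4\g^2}+\mc O(\g^{-4}).
\]
Hence the order $\g^{-2}$ in \eqref{eq:new} is exact unless $\eta\in\{0,\frac27\}$.
\end{remark}

\section{Convergence to Equilibrium}\label{sec:equilibrium}

Theorem~\ref{thm:equilibrium} concerns arbitrary initial data, so we now need to decompose $L^2(S\M)$. We do this as in \cite[\S2.2]{KWW22}. The Casimir operator is
\[
\Omega=V^2-X^2-[V,X]^2=V^2\pm iV-Y_\mp Y_\pm .
\]
By \eqref{eq:relations} it commutes with $V$ and $Y_\pm$, and it equals $\Delta_\M$ on $C^\infty(\M)$. The operator $\Delta_{S\M}=\Omega-2V^2$ is elliptic and symmetric, and the Sobolev norm of \cite{KWW19} is $\|F\|_{H^2}=\|(1+\Delta_{S\M})F\|$.

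Diagonalizing $V$ on each eigenspace of $\Delta_{S\M}$, we obtain an orthonormal basis of smooth joint eigenfunctions of $\Omega$ and $V$. Thus $L^2(S\M)$ is the orthogonal sum of the eigenspaces $\mc H_\eta$ of $\Omega$, where $\eta$ now runs through a countable subset of $\R$. Let $v_0$ be the fiberwise mean of $v$, that is, its orthogonal projection onto $\ker V$. If $v\in\mc H_\eta$, then $v_0\in\ker(\Delta_\M-\eta)$. Conversely, $U_\g E_\eta\subseteq\mc H_\eta$ because $\Omega f_k=\eta f_k$.

\begin{proposition}\label{prop:semigroup}
The operator $P_\g$ commutes with the orthogonal projections onto the spaces $\mc H_\eta$, and $-P_\g$ generates a strongly continuous contraction semigroup. Moreover,
\begin{equation}\label{eq:accretive}
\Re\langle P_\g v,v\rangle\ge\tfrac12\g^2\|v-v_0\|^2\qquad\text{for }v\in\dom(P_\g).
\end{equation}
\end{proposition}

These facts are known, and the appendix contains a proof. The point of the next argument is that the mean $v_0$, which \eqref{eq:accretive} does not control, is small once $v$ is orthogonal to the eigenfunctions $U_{-\g}f$ of the adjoint.

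\begin{proof}[Proof of Theorem~\ref{thm:equilibrium}]
Let $\eta\in\sigma(\Delta_\M)$ with $\eta\le C\varepsilon^{-1}$, so that $L/\g^2<\frac14$. Put $a_k=c_k^2b_1\cdots b_k$. By \eqref{eq:decay},
\[
\delta:=\sum_{k\ge1}a_k<\tfrac13,\qquad \kappa:=1+\sum_{k\ge1}(-1)^ka_k\ge1-\delta.
\]
Replacing $\g$ by $-\g$ leaves $\lambda=\lambda_\eta(\g)$ unchanged and multiplies $c_k$ by $(-1)^k$. For $f\in E_\eta$ we therefore have
\[
\|U_{\pm\g}f-f\|^2=\delta\|f\|^2,\qquad \|U_{\pm\g}f\|^2=(1+\delta)\|f\|^2,\qquad\langle U_\g f,U_{-\g}f\rangle=\kappa\|f\|^2 .
\]
By polarization $U_{-\g}^*U_\g=\kappa$. Hence
\[
\Pi_\eta=\kappa^{-1}U_\g U_{-\g}^*
\]
is a projection onto $U_\g E_\eta$ with kernel $(U_{-\g}E_\eta)^\perp$, and $\|\Pi_\eta\|\le\frac{1+\delta}{1-\delta}<2$. It follows that $\|1-\Pi_\eta\|\le\sqrt5$, since $1-\Pi_\eta$ vanishes on $U_\g E_\eta$ and $\|v-\Pi_\eta v\|^2=\|v\|^2+\|\Pi_\eta v\|^2$ for $v\perp U_\g E_\eta$.

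If $v\in\dom(P_\g)$ and $u_N$ are the partial sums of $U_{-\g}f$, then \eqref{eq:boundary} for $-\g$ gives
\[
\langle(P_\g-\lambda)v,U_{-\g}f\rangle=\lim_{N\to\infty}\langle v,(P_{-\g}-\lambda)u_N\rangle=0.
\]
So $\Pi_\eta P_\g v=\lambda\Pi_\eta v=P_\g\Pi_\eta v$, and the semigroup preserves $\mc K_\eta=\mc H_\eta\cap\ker\Pi_\eta$. For $v\in\mc K_\eta$ we have $v_0\in E_\eta$ and
\[
0=\langle v,U_{-\g}v_0\rangle=\|v_0\|^2+\langle v-v_0,U_{-\g}v_0-v_0\rangle .
\]
By the Cauchy--Schwarz inequality $\|v_0\|^2\le\delta\|v-v_0\|^2$, and thus $\|v\|^2\le\frac43\|v-v_0\|^2$. Now \eqref{eq:accretive} shows that $\Re\langle P_\g v,v\rangle\ge\frac38\g^2\|v\|^2$ on the dense invariant subspace $\mc K_\eta\cap\dom(P_\g)$ of $\mc K_\eta$. Differentiating $\|e^{-tP_\g}v\|^2$ we conclude that
\begin{equation}\label{eq:fast}
\|e^{-tP_\g}v\|\le e^{-3\g^2t/8}\|v\|\qquad\text{for }v\in\mc K_\eta .
\end{equation}
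In particular $\lambda$, which is at most $2\eta<\frac38\g^2$, is not in the spectrum of $P_\g|_{\mc K_\eta}$. So $\Pi_\eta$ is the spectral projector of $P_\g|_{\mc H_\eta}$ for $\lambda$, extended by zero to $\mc H_\eta^\perp$ as in \cite{KWW19}.

If $\eta$ is an eigenvalue of $\Omega$ but not of $\Delta_\M$, we put $\Pi_\eta=0$ and $\mc K_\eta=\mc H_\eta$. Then $v_0=0$ for all $v\in\mc K_\eta$, and \eqref{eq:fast} again follows from \eqref{eq:accretive}.

Finally write $F=\sum F_\eta$ with $F_\eta\in\mc H_\eta$. The function to be estimated is
\[
\sum_{\eta\le C\varepsilon^{-1}}e^{-tP_\g}(1-\Pi_\eta)F_\eta\;+\;e^{-tP_\g}\sum_{\eta>C\varepsilon^{-1}}F_\eta .
\]
The first sum is orthogonal, so by \eqref{eq:fast} its norm is at most $\sqrt5\,e^{-3\g^2t/8}\|F\|$. The eigenvalues of $1+\Delta_{S\M}$ on $\mc H_\eta$ have the form $1+\eta+2k^2$, so the second term has norm at most $\varepsilon C^{-1}\|F\|_{H^2}\le\varepsilon$.
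\end{proof}

\appendix
\section{\texorpdfstring{Proof of Proposition~\ref{prop:semigroup}}{Proof of Proposition 4.1}}

The span $\mc D$ of the joint eigenfunctions of $\Omega$ and $V$ is dense in $H^2(S\M)$. Hence, for $v,h\in L^2$, the equation $P_\g v=h$ holds if and only if $\langle v,P_{-\g}\phi\rangle=\langle h,\phi\rangle$ for all $\phi\in\mc D$. The operators $V$ and $Y_\pm$ preserve each $\mc D\cap\mc H_\eta$, and so does $P_{-\g}$. Therefore $P_\g$ commutes with the projections onto the $\mc H_\eta$.

The map $v\mapsto v_0$ commutes with them as well, so it suffices to prove \eqref{eq:accretive} for $v\in\mc H_\eta\cap\dom(P_\g)$. As in \cite{KWW22,RT22a}, such a function solves an elliptic equation:
\[
\big(\tfrac14\g^2\Delta_{S\M}-\g X\big)v=P_\g v+\tfrac14\g^2\eta v\in L^2(S\M).
\]
Thus $v\in H^2(S\M)$. Integration by parts and Fourier expansion in the fibers give
\[
\Re\langle P_\g v,v\rangle=\tfrac12\g^2\|Vv\|^2\ge\tfrac12\g^2\|v-v_0\|^2 .
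\]

This argument applies to both signs of $\g$, and $P_\g^*$ is a restriction of $P_{-\g}$. So $P_\g$ is closed and densely defined, and both $P_\g$ and $P_\g^*$ are accretive. By the Lumer--Phillips theorem \cite[Ch.~II, Cor.~3.17]{EN00}, the negative of any such operator generates a strongly continuous contraction semigroup.\qed

\begin{thebibliography}{KWW22}

\bibitem[ABT15]{ABT15}
J.~Angst, I.~Bailleul, and C.~Tardif, \emph{Kinetic Brownian motion on Riemannian manifolds}, Electron. J. Probab. \textbf{20} (2015), no.~110.

\bibitem[BL08]{BL08}
J.-M. Bismut and G.~Lebeau, \emph{The hypoelliptic Laplacian and Ray--Singer metrics}, Annals of Mathematics Studies, vol.~167, Princeton University Press, 2008.

\bibitem[BT18]{BT18}
F.~Baudoin and C.~Tardif, \emph{Hypocoercive estimates on foliations and velocity spherical Brownian motion}, Kinet. Relat. Models \textbf{11} (2018), 1--23.

\bibitem[DLMF]{DLMF}
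\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[Dro17]{Dro17}
A.~Drouot, \emph{Stochastic stability of Pollicott--Ruelle resonances}, Comm. Math. Phys. \textbf{356} (2017), 357--396.

\bibitem[EN00]{EN00}
K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Graduate Texts in Mathematics, vol.~194, Springer, 2000.

\bibitem[GK80]{GK80}
V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved $2$-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem[KWW19]{KWW19}
M.~Kolb, T.~Weich, and L.~L. Wolf, \emph{Spectral asymptotics for kinetic Brownian motion on hyperbolic surfaces}, arXiv:1909.06183 (2019).

\bibitem[KWW22]{KWW22}
M.~Kolb, T.~Weich, and L.~L. Wolf, \emph{Spectral asymptotics for kinetic Brownian motion on surfaces of constant curvature}, Ann. Henri Poincar\'e \textbf{23} (2022), 1283--1296.

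\bibitem[Li16]{Li16}
X.-M. Li, \emph{Random perturbation to the geodesic equation}, Ann. Probab. \textbf{44} (2016), 544--566.

\bibitem[Ris89]{Ris89}
H.~Risken, \emph{The Fokker--Planck equation}, 2nd ed., Springer, 1989.

\bibitem[RT22a]{RT22a}
Q.~Ren and Z.~Tao, \emph{Spectral asymptotics for kinetic Brownian motion on locally symmetric spaces}, arXiv:2208.13111 (2022).

\bibitem[RT22b]{RT22b}
Q.~Ren and Z.~Tao, \emph{Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds}, arXiv:2212.05394 (2022).

\bibitem[SW04]{SW04}
A.~J. Spakowitz and Z.-G. Wang, \emph{Exact results for a semiflexible polymer chain in an aligning field}, Macromolecules \textbf{37} (2004), 5814--5823.

\end{thebibliography}

\end{document}
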